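\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bS}{\mathbf S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\U}[1]{\textup{(U$_{#1}$)}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\spn}{span}

\title{Uniqueness conditions for the canonical polyadic decomposition\\ with only one generic factor matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

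\begin{document}
\maketitle

\begin{abstract}
Domanov and De Lathauwer showed that a condition \U{m} on two factor matrices makes the canonical polyadic decomposition (CPD) of an $I\times J\times K$ tensor unique up to rank $K+m-2$. Their generic uniqueness bounds rest on conditions of this type. We prove that \U{m} gives uniqueness up to rank $(m-1)(K-4I-J-6m)$ when the third factor matrix is generic and the other two are fixed. This cannot be raised above $(m-1)K$. We deduce that in every format generic uniqueness survives, up to a constant fraction of the optimal rank, when any one factor matrix is replaced by an arbitrary matrix of full $k$-rank. If $I$, $J$ and $K/(I+J)$ are large, the first factor matrix may be arbitrary up to rank $(1-o(1))IJ$, and a generic INDSCAL decomposition is unique among all CPDs up to rank $(1-o(1))I^2/2$. Both bounds are asymptotically optimal.
\end{abstract}

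\section{Introduction}

\subsection{Basic definitions}
Let $\FF$ be $\mathbb R$ or $\CC$. Matrices $\A\in\FF^{I\times R}$, $\B\in\FF^{J\times R}$, $\C\in\FF^{K\times R}$ with columns $\mathbf a_r$, $\mathbf b_r$, $\mathbf c_r$ define the \emph{polyadic decomposition}
\[
[\A,\B,\C]_R=\sum_{r=1}^R\mathbf a_r\circ\mathbf b_r\circ\mathbf c_r ,
\]
and are called its \emph{factor matrices}. A decomposition of a tensor with the least possible number of terms is a \emph{canonical polyadic decomposition} (CPD), and that number is the rank of the tensor. We call $[\A,\B,\C]_R$ \emph{unique} if every complex decomposition of the same tensor with at most $R$ terms consists of the same $R$ rank-$1$ terms. The tensor then has rank $R$ and a unique CPD over $\FF$.

A property holds for a \emph{generic} matrix, or tuple of matrices, if it fails only on a set of Lebesgue measure zero. The \emph{$k$-rank} $k_{\A}$ is the largest $k$ for which every $k$ columns of $\A$ are independent. A decomposition $[\A,\A,\C]_R$ has symmetric frontal slices (SFS) and is also known as the INDSCAL model.

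We write $\omega(\lambda)$ for the number of nonzero entries of a vector $\lambda$. The next condition is due to Jiang and Sidiropoulos \cite{JS} for $m=2$ and to Domanov and De Lathauwer \cite{PartI} in general. We impose it for complex $\lambda$, also when the matrices are real.

\begin{definition}
Let $2\le m\le R$. The pair $(\A,\B)$ satisfies \emph{condition} \U{m} if every $\lambda\in\CC^R$ for which $\A\Diag(\lambda)\B^T$ has rank at most $m-1$ has $\omega(\lambda)\le m-1$.
\end{definition}

For example, \U{m} holds if the Khatri--Rao product of the $m$th compound matrices of $\A$ and $\B$ has full column rank \cite{PartI}.

\subsection{Previous results on generic uniqueness of the CPD}
Suppose that all three factor matrices are generic. By counting parameters, uniqueness requires
\begin{equation}\label{eq:count}
R\le \frac{IJK}{I+J+K-2}.
\end{equation}
Our starting point is the main result of Domanov and De Lathauwer \cite{DDL}.

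\begin{proposition}[\cite{DDL}]\label{prop:DDL}
Let $m=R-K+2$, $\max(2,m-1)\le I\le J\le K\le R$, and
\[
R\le (I+1-m)(J+1-m)+m-2 .
\]
Then $[\A,\B,\C]_R$ is unique for generic $(\A,\B,\C)$.
\end{proposition}

Here $R$ stays below $K+I$. Methods based on tangent spaces of secant varieties reach much larger ranks. For $3\le I\le J\le K$, Strassen \cite{Strassen} and Bocci, Chiantini and Ottaviani \cite{BCO} obtained generic uniqueness for
\begin{equation}\label{eq:BCO}
R\le\frac{IJK}{I+J+K-2}-K .
\end{equation}
Massarenti and Mella \cite{MM} reduced generic uniqueness to the nondefectivity of the next secant variety; see \cite{BC} for further bounds obtained in that way. For $IJK\le15000$, strict inequality in \eqref{eq:count} is sufficient apart from known exceptions \cite{COV}.

\subsection{Previous results for fixed factor matrices and for the SFS case}
These results say nothing when a factor matrix is prescribed or when $\B=\A$, since such decompositions form a set of measure zero. One then turns to deterministic conditions. Kruskal's theorem \cite{Kruskal} and its generalization by Lovitz and Petrov \cite{LP} need $R\le(I+J+K-2)/2$. The tangent space criterion of \cite{COV} needs the tensor to be a smooth point of the secant variety, which is rarely known. The result closest to ours is the following.

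\begin{proposition}[\cite{PartII}; see also {\cite[Sections 3 and 4]{DDL}}]\label{prop:old}
If $(\A,\B)$ satisfies \U{m}, $k_{\C}=K$, and $R\le K+m-2$, then $[\A,\B,\C]_R$ is unique.
\end{proposition}

It is deduced in \cite{DDL} that $[\A,\A,\C]_R$ is unique for generic $(\A,\C)$ if $m=R-K+2$, $\max(2,m-1)\le I\le K\le R$, and
\begin{equation}\label{eq:sfs}
R\le\tfrac12(I+1-m)(I+2-m).
\end{equation}
This is uniqueness among all decompositions, whether their terms are symmetric or not. One can also apply \eqref{eq:BCO} to a subtensor whose first two index sets are disjoint, but that argument cannot pass $R=I^2/4$. For a Vandermonde factor matrix, large ranks are reached in \cite{SDL}, where the competing decompositions must have the Vandermonde structure too.

\subsection{Contributions of the paper}
We show that for generic $\C$ the sum of $K$ and $m$ in Proposition \ref{prop:old} can essentially be replaced by their product. Put
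\[
\rho(I,J,K,m)=(m-1)\max\Big\{\frac{K-I-J-m+3}{2},\ \ K-I-J-3\min(I,J)-6m\Big\}.
\]

\subsubsection{Results for two fixed factor matrices}
The following proposition is our main result.

\begin{proposition}\label{prop:main}
Let $\A\in\FF^{I\times R}$ and $\B\in\FF^{J\times R}$ be any matrices that satisfy \U{m}, and let
\begin{equation}\label{eq:main}
R\le\rho(I,J,K,m).
\end{equation}
Then $[\A,\B,\C]_R$ is unique for generic $\C\in\FF^{K\times R}$.
\end{proposition}

Condition \U{m} forces $m\le\min(I,J)$. Hence $\rho=(1-o(1))(m-1)K$ as $K/(I+J)\to\infty$. The next statement, applied with $I=J$ large compared to $m$, shows that this is the best possible.

\begin{proposition}\label{prop:sharp}
Let $3\le m\le\min(I,J)$ and $R=(I+1-m)(J+1-m)\ge m$. Then a generic pair $(\A,\B)$ satisfies \U{m}. If
\begin{equation}\label{eq:sharp}
R>(m-1)K\,\frac{I+J+1-m}{I+J-2},
\end{equation}
and in particular if $R>(m-1)K$, then $[\A,\B,\C]_R$ is not unique for generic $(\A,\B,\C)$.
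\end{proposition}

At the price of a constant factor, $I$ and $J$ can be removed from the hypothesis.

\begin{corollary}\label{cor:free}
Let $(\A,\B)$ satisfy \U{m}. Suppose that $K\ge4\nu+4\lceil R/\nu\rceil$ for some integer $\nu$ with $1\le\nu\le(m-1)/3$. Then $[\A,\B,\C]_R$ is unique for generic $\C$.
\end{corollary}

This gives ranks of order $K\min(m,K)$.

\subsubsection{Results on generic uniqueness of the CPD}
Proposition \ref{prop:main} strengthens Proposition \ref{prop:DDL} in two ways. One factor matrix becomes arbitrary, and for large $K$ the parameter $m$ drops from $R-K+2$ to about $R/K+1$.

\begin{proposition}\label{prop:one}
Let $\A\in\FF^{I\times R}$ be any matrix with $k_{\A}=I$. Suppose that for some $m$ with $2\le m\le\min(I,J)$,
\[
R\le(I+1-m)(J+1-m)\qquad\text{and}\qquad R\le\rho(I,J,K,m).
\]
Then $[\A,\B,\C]_R$ is unique for generic $(\B,\C)$.
\end{proposition}

If $K\ge12(I+J)$, the choice $m=1+\lceil IJ/(K-6I-6J)\rceil$ gives $\rho\ge IJ$. Uniqueness then holds for
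\[
R\le IJ\Big(1-\frac{I+J}{K-6I-6J}\Big)-I-J .
\]
The necessary condition \eqref{eq:count} reads $R\le IJ\big(1-\frac{I+J-2}{I+J+K-2}\big)$. The ratio of the two bounds is therefore
\[
1-O\Big(\frac{(I+J)^2}{K^2}+\frac1{\min(I,J)}\Big).
\]
For all other formats we obtain the right order of magnitude. No ordering of $I$, $J$, $K$ is assumed in the next statement.

\begin{corollary}\label{cor:all}
Let $\A\in\FF^{I\times R}$ be any matrix, and let $s\le t$ be the two smallest of the numbers $k_{\A}$, $J$, $K$. If $R\le\lfloor s/8\rfloor\lfloor t/6\rfloor$, then $[\A,\B,\C]_R$ is unique for generic $(\B,\C)$.
\end{corollary}

For $k_{\A}=I$, uniqueness is impossible beyond $R=st$, by \eqref{eq:count}. For small formats, and for $R$ very close to $K$, Proposition \ref{prop:DDL} can still give a larger rank than our results.

\begin{example}
Consider $100\times100\times3000$ tensors. With all factor matrices generic, Proposition \ref{prop:DDL} reaches $R=3044$. Bound \eqref{eq:BCO} reaches $6380$, or $7383$ if frontal slices are discarded first. Proposition \ref{prop:one} with $m=5$ reaches $R=9216$, and does so for every $\A$ of full $k$-rank, such as any Vandermonde matrix with distinct nodes. By \eqref{eq:count}, no such result can pass $R=9380$.
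\end{example}

\subsubsection{Results on generic uniqueness in the SFS case}

\begin{proposition}\label{prop:sfs}
Suppose that \eqref{eq:sfs} and $R\le\rho(I,I,K,m)$ hold for some $m$ with $2\le m\le\min(I,R)$. Then for generic $(\A,\C)$ the tensor $[\A,\A,\C]_R$ has rank $R$, and this decomposition is its only CPD, symmetric or not.
\end{proposition}

As $I\to\infty$ and $K/I\to\infty$, the value of $m$ chosen above is $o(I)$, so $R=(1-o(1))I^2/2$ is reached. This is asymptotically optimal, because the matrices $\mathbf a_r\mathbf a_r^T$ must be linearly independent.

\begin{example}
For $100\times100\times3000$ tensors, the SFS bound of \cite{DDL} reaches $R=3021$. Proposition \ref{prop:sfs} with $m=3$ reaches $R=4851$. Counting the parameters of the SFS model rules out $R>4888$.
\end{example}

\subsection{Organization of the paper}
Section \ref{sec:ag} lists the facts from algebraic geometry that we use. Section \ref{sec:main} proves Proposition \ref{prop:main}. We use the classical description of a decomposition as a set of rank-$1$ matrices whose span contains the frontal slices (see \cite{Strassen,BBCC}). The new ingredient is a bound on how far the rank-$1$ matrices of a competing decomposition can move. They are treated in groups of $m-1$, and \U{m} limits the freedom of a whole group to about that of a single vector in a small quotient space. Section \ref{sec:generic} verifies \U{m} for generic matrices and proves Propositions \ref{prop:sharp}, \ref{prop:one} and \ref{prop:sfs}. Section \ref{sec:compress} proves the two corollaries.

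\section{Auxiliary results from algebraic geometry}\label{sec:ag}
Varieties are complex and quasi-projective, and closures are taken in the Zariski topology. A \emph{cone} is a subset of a vector space that is invariant under scaling. The following facts are standard \cite{Harris}.

\begin{lemma}\label{lem:ag}
Let $f:X\to X'$ be a morphism of varieties.
\begin{itemize}
\item[\textup{(i)}] If $X$ is irreducible, then every irreducible component of a nonempty fiber has dimension at least $\dim X-\dim X'$. Hence, for any $X$, if all fibers have dimension at most $e$, then $\dim X\le\dim X'+e$.
\item[\textup{(ii)}] The dimension of $\overline{f(X)}$ is at most $\dim X$, and at least the rank of the differential of $f$ at any smooth point of $X$.
\item[\textup{(iii)}] If $Z$ is an irreducible closed cone in a vector space $Q$, and $P\subset Q$ is a subspace of codimension $p$, then $\dim(Z\cap P)\ge\dim Z-p$.
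\item[\textup{(iv)}] For $\mu\le\min(I,J)$, the $I\times J$ matrices of rank at most $\mu$ have codimension $(I-\mu)(J-\mu)$. Among symmetric $I\times I$ matrices, those of rank at most $\mu$ have codimension $\frac12(I-\mu)(I-\mu+1)$.
\item[\textup{(v)}] A proper closed subset of $\CC^l$ has measure zero in $\CC^l$, and its real points have measure zero in $\mathbb R^l$.
\end{itemize}
\end{lemma}

By (v), we may work over $\CC$ and show that the exceptional matrices lie in a proper closed set. Parts (i) and (ii) give the following count.

\begin{lemma}\label{lem:union}
Let $W\subset\CC^l\times\mathbb P^{R-1}$ be locally closed. If for each $\lambda\in\mathbb P^{R-1}$ the set $\{x:(x,\lambda)\in W\}$ has dimension at most $l-R$, then the projection of $W$ lies in a proper closed subset of $\CC^l$.
\end{lemma}

\section{Families of rank-1 matrices and proof of Proposition \ref{prop:main}}\label{sec:main}
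In this section $(\A,\B)$ satisfies \U{m}. By symmetry we assume $I\le J$. Put
\[
\mu=m-1,\qquad P=\spn\{\mathbf a_r\mathbf b_r^T:\ 1\le r\le R\}\subset\CC^{I\times J}.
\]

\subsection{Consequences of condition \U{m}}

\begin{lemma}\label{lem:U}
Let $0\le s\le\mu$.
\begin{itemize}
\item[\textup{(i)}] If $\A\Diag(\lambda)\B^T$ has rank at most $s$, then $\omega(\lambda)\le s$. In particular, $\dim P=R$, and every rank-$1$ matrix in $P$ is a multiple of some $\mathbf a_r\mathbf b_r^T$.
\item[\textup{(ii)}] $k_{\A}\ge m$ and $k_{\B}\ge m$. In particular, $\mu<I$.
\item[\textup{(iii)}] Let $Q\supset P$ be a space of matrices of dimension $R+p$. An irreducible closed cone $Z\subset Q$ that consists of matrices of rank at most $s$ has $\dim Z\le p+s$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $\omega=\omega(\lambda)$. By \U{m}, $\omega\le\mu$. If $\omega>s$, change $m-\omega$ zero entries of $\lambda$ to $1$. The new vector has $m$ nonzero entries, while its matrix has rank at most $s+m-\omega\le\mu$. This contradicts \U{m}.

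(ii) A vector with exactly $m$ nonzero entries gives a matrix of rank $m$.

(iii) By (i), $Z\cap P$ lies in finitely many subspaces of dimension $s$. Apply Lemma \ref{lem:ag}(iii).
\end{proof}

\subsection{Two bounds on the motion of rank-1 matrices}\label{sub:bounds}
Let $\Y_j=\bu_j\bv_j^T$, $j=1,\dots,n$, be linearly independent rank-$1$ matrices, where $n\le R$. Suppose that
\[
Q=P+\spn\{\Y_1,\dots,\Y_n\}\quad\text{has dimension }R+p,\qquad p\ge1 .
\]
For each $j$, let $\Gamma_j\subset Q$ be an irreducible closed cone of matrices of rank at most $1$ that contains $\Y_j$ as a smooth point. We call $g_j=\dim\Gamma_j-1$ the \emph{weight} of $j$. By Lemma \ref{lem:U}(iii),
\begin{equation}\label{eq:gp}
0\le g_j\le p .
\end{equation}
A \emph{basis} is a set of $p$ indices whose matrices $\Y_j$ are independent modulo $P$. Fix a basis $\mathcal B$ of maximal total weight, and put
\[
\beta=\sum_{j\in\mathcal B}g_j,\qquad G=\sum_{j\notin\mathcal B}g_j .
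\]
We will bound $G$. First we record that few of the $\Y_j$ can be concentrated in a small subspace.

\begin{lemma}\label{lem:spread}
\begin{itemize}
\item[\textup{(i)}] Let $E$ be a set of indices such that all linear combinations of the $\Y_j$, $j\in E$, have rank at most $s$, where $s\le\mu$. Then $\sum_{j\in E}g_j\le\beta+sp$.
\item[\textup{(ii)}] A subspace $V\subset\CC^J$ of dimension at most $\mu+e$, where $e\ge0$, contains $\bv_j$ for at most $p+\mu+eI$ indices $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:U}(i), the span of these matrices meets $P$ in dimension at most $s$. After deleting at most $s$ indices from $E$, we are left with matrices that are independent modulo $P$. Their indices lie in a basis, so their total weight is at most $\beta$. Each deleted index has weight at most $p$, by \eqref{eq:gp}.

(ii) Choose $V_0\subset V$ of dimension at most $\mu$ and of codimension at most $e$ in $V$. By Lemma \ref{lem:U}(iii), the matrices in $Q$ with rows in $V_0$ form a space of dimension at most $p+\mu$. Those with rows in $V$ therefore form a space of dimension at most $p+\mu+eI$. The claim follows because the $\Y_j$ are independent.
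\end{proof}

For a set $S$ of at most $\mu$ indices, let $Z_S$ be the closure of $\{\sum_{j\in S}\mathbf X_j:\mathbf X_j\in\Gamma_j\}$. Lemma \ref{lem:U}(iii) gives
\begin{equation}\label{eq:join}
\dim Z_S\le p+|S| .
\end{equation}

\begin{lemma}\label{lem:two}
$G\le p\,(2\lfloor R/\mu\rfloor+\mu-1)$.
\end{lemma}

\begin{proof}
Call a set $S$ of $\mu$ indices \emph{regular} if the $\bu_j$, $j\in S$, are independent and the $\bv_j$, $j\in S$, are independent. For such a set consider the map
\[
\prod_{j\in S}(\Gamma_j\times\CC)\to Z_S\times Z_S,\qquad
(\mathbf X_j,t_j)_{j\in S}\mapsto(\mathbf X,\mathbf X')=\Big(\sum\mathbf X_j,\ \sum t_j\mathbf X_j\Big).
\]
Restrict it to the open set where $\mathbf X$ has rank $\mu$ and the $t_j$ are distinct. This set is nonempty since $S$ is regular. There the pencil $\mathbf X'-t\mathbf X$ determines the pairs $(\mathbf X_j,t_j)$ up to order, through its generalized eigenvalues and eigenvectors; this is the classical uniqueness result of \cite{Harshman}. So the restricted map has finite fibers. By \eqref{eq:join}, $\sum_{j\in S}(g_j+2)\le2(p+\mu)$. Thus a regular set has total weight at most $2p$.

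Remove disjoint regular sets from $\{1,\dots,n\}$ as long as possible. At most $\lfloor R/\mu\rfloor$ sets are removed, and the remainder $E$ contains no regular set. By the Cauchy--Binet formula, every combination of the $\Y_j$, $j\in E$, has rank at most $\mu-1$. Lemma \ref{lem:spread}(i) now gives
\[
G+\beta=\sum_{j=1}^ng_j\le2p\lfloor R/\mu\rfloor+\beta+(\mu-1)p. \qedhere
\]
\end{proof}

The factor $2$ arises because two combinations were used to recover a group. The next proof shows that for a random group one combination is nearly enough.

\begin{lemma}\label{lem:oneconst}
$G\le p\,(\lceil R/\mu\rceil+3I+6\mu)$.
\end{lemma}

\begin{proof}
Put $t=\lceil R/\mu\rceil$ and $N=\mu t$, so that $N\ge n$. Lemma \ref{lem:two} gives
\begin{equation}\label{eq:crude}
G\le p(2t+\mu).
\end{equation}
This settles the case $t<I$, so assume $t\ge I$.

\medskip
\textbf{Step 1: A random group.}
Draw $j_1,\dots,j_\mu$ independently and uniformly from $\{1,\dots,N\}$. Call an index $j$ \emph{active} if $j\le n$ and $g_j\ge1$. Go through the draws in order, and accept a draw $j$ if it is active and $\bu_j$ is not in the span of the vectors $\bu$ of the draws accepted before. Let $S$ be the set of accepted indices.

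Given the earlier draws, the active indices that would be rejected have total weight at most $\beta+\mu p$, by Lemma \ref{lem:spread}(i). All indices together have weight $G+\beta$. Hence
\begin{equation}\label{eq:weight}
\mathbb E\sum_{j\in S}g_j\ge\frac{\mu}{N}(G-\mu p)=\frac{G-\mu p}{t}.
\end{equation}

Let $T_j$ be the tangent space of $\Gamma_j$ at $\Y_j$. It has dimension $g_j+1$, and its elements have the form $\bu'\bv_j^T+\bu_j\bv'^{\,T}$. Let $\mathcal N$ be the kernel of the sum map $\bigoplus_{j\in S}T_j\to Q$. This map is the differential of the sum map $\prod_{j\in S}\Gamma_j\to Z_S$. By Lemma \ref{lem:ag}(ii) and \eqref{eq:join},
\begin{equation}\label{eq:kernel}
\sum_{j\in S}g_j\le p+\dim\mathcal N .
\end{equation}

\textbf{Step 2: Splitting the kernel.}
The class of $\bv'$ modulo $\bv_j$ is a well-defined linear function on $T_j$, and it vanishes at $\Y_j$. Write its image as $V_j/\CC\bv_j$, where $\bv_j\in V_j\subset\CC^J$. Then $\dim V_j\le g_j+1$.

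Let $V_S$ be the span of the $\bv_j$, $j\in S$. An element of $\mathcal N$ is a relation
\[
\sum_{j\in S}\big(\bu_j'\bv_j^T+\bu_j\bv_j'^{\,T}\big)=0 .
\]
Reduce its rows modulo $V_S$. Since the $\bu_j$, $j\in S$, are independent, all $\bv_j'$ lie in $V_S$. We obtain a linear map
\begin{equation}\label{eq:split}
\mathcal N\to\bigoplus_{j\in S}(V_j\cap V_S)/\CC\bv_j .
\end{equation}
Its kernel $\mathcal N_0$ consists of the relations $\sum_{j\in S}\bu_j'\bv_j^T=0$ with $\bu_j'\bv_j^T\in T_j$.

\medskip
\textbf{Step 3: The dimension of $\mathcal N_0$.}
Call an accepted draw $j$ \emph{dependent} if $\bv_j$ lies in the span of the vectors $\bv$ of the draws accepted before. An element of $\mathcal N_0$ is determined by its components at the dependent draws. Each such component ranges over a space of dimension at most $\min(I,g_j+1)\le\min(I,2p)$. By Lemma \ref{lem:spread}(ii), each draw is dependent with probability at most $(p+\mu)/N$. Hence
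\begin{equation}\label{eq:N0}
\mathbb E\dim\mathcal N_0\le\frac{(p+\mu)\min(I,2p)}{t}\le\frac{p(I+2\mu)}{t}.
\end{equation}

\textbf{Step 4: The dimension of the target of \eqref{eq:split}.}
Condition on the $i$th draw being a given active index $j$. Let $V'$ be the span of the vectors $\bv$ of all other active draws, accepted or not. If the $i$th draw is accepted, then $V_S\subset V'+\CC\bv_j$. Its summand in \eqref{eq:split} therefore has dimension at most $\delta=\dim(V_j\cap V')$. Clearly $\delta\le\mu$.

Reveal the other $\mu-1$ draws one at a time. Then $\delta$ is at most the number of active draws among them whose vector $\bv$ lies in the sum of $V_j$ and the span of the vectors revealed before. That sum has dimension at most $(g_j+1)+(\mu-2)=\mu+(g_j-1)$. By Lemma \ref{lem:spread}(ii) and $\mu<I$, each draw is counted with probability at most
\[
\frac{p+\mu+(g_j-1)I}{N}\le\frac{p+g_jI}{N}.
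\]
So the conditional expectation of $\delta$ is at most $(p+g_jI)/t$.

We use this estimate for $j\notin\mathcal B$, and $\delta\le\mu$ for the $p$ indices in $\mathcal B$. Summing over $i$ and $j$, the expected dimension of the target of \eqref{eq:split} is at most
\begin{equation}\label{eq:target}
\frac{\mu}{N}\Big(p\mu+\frac{Np+IG}{t}\Big)=\frac1t\Big(2\mu p+\frac{IG}{t}\Big).
\end{equation}

\textbf{Step 5: Conclusion.}
Take expectations in \eqref{eq:kernel}, insert \eqref{eq:weight}, \eqref{eq:N0} and \eqref{eq:target}, and multiply by $t$. This gives
\[
G\le p(t+I+5\mu)+\frac{IG}{t}.
\]
By \eqref{eq:crude} and $t\ge I$, the last term is at most $p(2I+\mu)$.
\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\Sigma$ be the projective variety of rank-$1$ $I\times J$ matrices up to scaling. Its dimension is $d=I+J-2$. Put
\[
\theta=\min\{2\lfloor R/\mu\rfloor+\mu-1,\ \lceil R/\mu\rceil+3I+6\mu\}.
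\]
Hypothesis \eqref{eq:main} says that $2R/\mu\le K-d-\mu$ or $\lceil R/\mu\rceil\le K-d-3I-6\mu-8$. In either case
\begin{equation}\label{eq:K}
d+\theta<K .
\end{equation}
For $1\le p\le n\le R$, let $Z_{n,p}\subset\Sigma^n$ be the locally closed set of linearly independent tuples $y=(\Y_1,\dots,\Y_n)$ for which $Q(y)=P+\spn y$ has dimension $R+p$.

\medskip
\textbf{Step 1: $\dim Z_{n,p}\le p(d+\theta)$.}
Let $Z$ be an irreducible component of $Z_{n,p}$. The map $y\mapsto Q(y)$ is a morphism from $Z$ to a Grassmannian. Fix a value $Q$ and an irreducible component $F$ of the fiber over $Q$. Let $\Gamma_j\subset Q$ be the cone over the closure of the $j$th projection of $F$. Choose $y\in F$ that lies on no other component of the fiber and for which each $\Y_j$ is a smooth point of $\Gamma_j$. We are now in the setting of Subsection \ref{sub:bounds}, and Lemmas \ref{lem:two} and \ref{lem:oneconst} give $G\le p\theta$.

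Project $Z$ to $\Sigma^p$ by keeping the matrices indexed by the basis $\mathcal B$. Let $F'$ be an irreducible component of a fiber of this projection with $y\in F'$. By Lemma \ref{lem:ag}(i), $\dim F'\ge\dim Z-pd$. The matrices indexed by $\mathcal B$ are constant on $F'$ and span $Q$ together with $P$. So $Q(y')=Q$ for all $y'\in F'$. By the choice of $y$, it follows that $F'\subset F$. Hence $\dim F'\le\sum_{j\notin\mathcal B}g_j=G\le p\theta$, which proves the claim.

\medskip
\textbf{Step 2: The exceptional matrices $\C$.}
The frontal slices of $[\A,\B,\C]_R$ are the matrices $\sum_rc_{kr}\mathbf a_r\mathbf b_r^T$, $k=1,\dots,K$. Since $\dim P=R$, choosing $\C$ amounts to choosing $K$ elements of $P$. Let $W_{n,p}$ be the set of pairs $(y,\C)$ such that $y\in Z_{n,p}$ and all frontal slices lie in $\spn y$. The space $P\cap\spn y$ has dimension $n-p\le R-p$. By Step 1, Lemma \ref{lem:ag}(i) and \eqref{eq:K},
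\[
\dim W_{n,p}\le p(d+\theta)+K(R-p)<KR .
\]
Thus a generic $\C$ occurs in none of the finitely many sets $W_{n,p}$. It also has no zero column.

\medskip
\textbf{Step 3: Uniqueness.}
Fix such a $\C$, and let $\sum_j\bu_j\circ\bv_j\circ\mathbf w_j$ be a decomposition of the tensor with at most $R$ nonzero terms. The span of the matrices $\bu_j\bv_j^T$ contains all frontal slices. If this span were not contained in $P$, a basis $y$ of it chosen among these matrices would give $(y,\C)\in W_{n,p}$ for some $n$ and $p$. So all $\bu_j\bv_j^T$ lie in $P$.

By Lemma \ref{lem:U}(i), we may rescale so that $\bu_j\bv_j^T=\mathbf a_{r(j)}\mathbf b_{r(j)}^T$ for some index $r(j)$. Comparing coefficients gives $\mathbf c_r=\sum_{r(j)=r}\mathbf w_j$. Since $\mathbf c_r\neq0$, every $r$ occurs. There are at most $R$ terms, so every $r$ occurs exactly once, and the two decompositions coincide.
\end{proof}

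\section{Condition \U{m} for generic matrices and proofs of Propositions \ref{prop:sharp}, \ref{prop:one} and \ref{prop:sfs}}\label{sec:generic}
The two counts in the next lemma go back to \cite[Sections 4 and 6]{DDL}. We include a proof because we need the first one for a fixed $\A$.

\begin{lemma}\label{lem:genU}
Let $2\le m\le\min(I,J,R)$.
\begin{itemize}
\item[\textup{(i)}] If $k_{\A}=\min(I,R)$ and $R\le(I+1-m)(J+1-m)$, then $(\A,\B)$ satisfies \U{m} for generic $\B$.
\item[\textup{(ii)}] If \eqref{eq:sfs} holds, then $(\A,\A)$ satisfies \U{m} for generic $\A$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $k_{\A}=\min(I,R)$ and $k_{\B}=\min(J,R)$, where $\B=\A$ and $J=I$ in (ii). Let $\omega=\omega(\lambda)\ge m$. If $\omega\le I$, the columns of $\A$ in the support of $\lambda$ are independent. Then $\A\Diag(\lambda)\B^T$ has rank $\min(\omega,J)\ge m$. It remains to treat $\omega>I$, in which case $\A\Diag(\lambda)$ has rank $I$.

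(i) For each such $\lambda$, the linear map $\B\mapsto\A\Diag(\lambda)\B^T$ is onto. By Lemma \ref{lem:ag}(iv), the matrices $\B$ that give rank at most $m-1$ have codimension $(I+1-m)(J+1-m)\ge R$. Apply Lemma \ref{lem:union}.

(ii) The differential of $\A\mapsto\A\Diag(\lambda)\A^T$ sends $\A'$ to $\A'\Diag(\lambda)\A^T+\A\Diag(\lambda)\A'^{\,T}$. It is onto the symmetric matrices. So among the matrices $\A$ of full $k$-rank, those that give rank at most $m-1$ have codimension at least $\frac12(I+1-m)(I+2-m)\ge R$. Apply Lemma \ref{lem:union} again.
\end{proof}

\begin{proof}[Proofs of Propositions \ref{prop:one} and \ref{prop:sfs}]
By Lemma \ref{lem:genU}, condition \U{m} holds for generic $\B$ in the first case and for generic $\A$ in the second. For each such matrix, Proposition \ref{prop:main} gives uniqueness for generic $\C$. The exceptional pairs form a semialgebraic set, which has measure zero by Fubini's theorem.
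\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
The first claim follows from Lemma \ref{lem:genU}(i). We have $IJ-R=(m-1)(I+J+1-m)$, so \eqref{eq:sharp} is equivalent to $R(I+J+K-2)>IJK$. The $R$-tuples of rank-$1$ tensors form a manifold of dimension $R(I+J+K-2)$ over $\FF$. Near a generic tuple, the sum map to $\FF^{I\times J\times K}$ has constant rank. Its fiber through that tuple therefore has positive dimension.
\end{proof}

\section{Compression of factor matrices and proofs of Corollaries \ref{cor:free} and \ref{cor:all}}\label{sec:compress}
When $I+J$ is too large for \eqref{eq:main}, we first shrink the factor matrices. The following observation is well known, and it applies to each of the three factors.

\begin{lemma}\label{lem:lift}
If $[\bS\A,\B,\C]_R$ is unique for some matrix $\bS$, then $[\A,\B,\C]_R$ is unique.
\end{lemma}

\begin{proof}
Apply $\bS$ to another decomposition $[\A',\B',\C']_{R'}$ with $R'\le R$. The hypothesis gives $R'=R$ and, after permuting and scaling, $\B'=\B$ and $\C'=\C$. The matrices $\mathbf b_r\mathbf c_r^T$ are independent, since otherwise $[\bS\A,\B,\C]_R$ could be shortened. Hence $\A'=\A$.
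\end{proof}

\begin{lemma}\label{lem:compress}
Let $(\A,\B)$ satisfy \U{s+\nu+1}, where $s,\nu\ge1$, and let $q=\lceil R/\nu\rceil$. Then $(\bS\A,\B)$ satisfies \U{s+1} for a generic $(s+q)\times I$ matrix $\bS$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:U}(ii), $k_{\A}$ and $k_{\B}$ exceed $s+\nu$. Hence $k_{\bS\A}\ge s+1$ for generic $\bS$. If $s<\omega(\lambda)\le s+\nu$, it follows that $\bS\A\Diag(\lambda)\B^T$ has rank at least $s+1$.

If $\omega(\lambda)>s+\nu$, then $\A\Diag(\lambda)\B^T$ has some rank $h>s+\nu$. The restriction of $\bS$ to its column space is an arbitrary $(s+q)\times h$ matrix. By Lemma \ref{lem:ag}(iv), this restriction has rank at most $s$ in codimension $q(h-s)\ge R$. Apply Lemma \ref{lem:union}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
By Lemma \ref{lem:U}(i), the pair satisfies \U{3\nu+1}. Put $q=\lceil R/\nu\rceil$. Apply Lemma \ref{lem:compress} to $\A$ with $s=2\nu$, and then to $\B$ with $s=\nu$. This gives a pair with $I_0=2\nu+q$ and $J_0=\nu+q$ rows that satisfies \U{\nu+1}. We have
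\[
\rho(I_0,J_0,K,\nu+1)\ge\tfrac12\nu(K-4\nu-2q+2)\ge\nu q\ge R .
\]
Proposition \ref{prop:main} and two applications of Lemma \ref{lem:lift} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
By symmetry, assume $J\le K$. Then $K\ge t$, $\min(k_{\A},J)=s$ and $\max(k_{\A},J)\ge t$. Put $\mu=\lfloor s/8\rfloor$ and $q=\lfloor t/6\rfloor$. Both are positive, since $R\le\mu q$. Choose $I_0\le k_{\A}$ and $J_0\le J$ with $\{I_0,J_0\}=\{2\mu,\mu+q\}$.

A generic $I_0\times I$ matrix $\bS$ gives $k_{\bS\A}=I_0$, and the first $J_0$ rows of $\B$ form a generic matrix. For $m=\mu+1$,
\[
(I_0+1-m)(J_0+1-m)=\mu q,\qquad \rho(I_0,J_0,K,m)\ge\tfrac12\mu(K-4\mu-q)\ge\mu q .
\]
Proposition \ref{prop:one} applies to the compressed matrices. Lemma \ref{lem:lift} then gives the claim.
\end{proof}

\section{Conclusion}
One generic factor matrix is enough to turn condition \U{m} into a uniqueness condition for ranks close to $(m-1)K$. This is asymptotically optimal when $K$ is large compared to $I+J$. It yields asymptotically optimal bounds with one arbitrary factor matrix and for INDSCAL decompositions among all CPDs.

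Two questions remain open. First, when $K$ is comparable to $I+J$, Corollaries \ref{cor:free} and \ref{cor:all} lose a constant factor. We have not shown that an arbitrary factor matrix of full $k$-rank can be allowed there up to the bound \eqref{eq:count}. Second, we do not know whether \U{m} and $R\le\frac12(m-1)K$ imply uniqueness for generic $\C$ regardless of $I$ and $J$. Proposition \ref{prop:main} proves this with $K-I-J-m+3$ in place of $K$. Proposition \ref{prop:sharp}, with $I=J$ and $m/I\to1$, shows that the constant $\frac12$ could not be increased in such a statement.

\end{document}
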